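\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\operatorname{Diff}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Deformations of symplectic tori are virtually K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a symplectic form on a torus of any even dimension can be deformed to a K\"ahler form, with no condition on the cohomology classes along the way, then it is K\"ahler on a finite cover. This follows from a general theorem: two deformations of one form with the same periods have isotopic endpoints on a finite abelian cover, provided that the periods vary by products of classes of degree one. In dimension four, we characterize the virtually K\"ahler symplectic Calabi--Yau homotopy tori by holomorphic Lefschetz pencils, by torus fibrations, and by the existence of a single suitable hypersurface. We also show that the space of all symplectic forms on the oriented four-torus has infinitely many components.
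\end{abstract}

\maketitle

\section{Introduction}

Hamada and Hayano \cite{HH} classified holomorphic Lefschetz pencils on $T^4$, apart from a few cases of small genus, and asked how smooth pencils differ from holomorphic ones. Behind their question is a basic open problem: is every symplectic form on $T^4$ K\"ahler? Here a form is \emph{K\"ahler} if it is compatible with some integrable complex structure. The problem has two halves. One is whether every symplectic form can be deformed to a K\"ahler form. The other is whether a deformation of a K\"ahler form stays K\"ahler.

The second half is an instance of the question whether deformation implies isotopy. For four-manifolds with $b^+=1$ the answer is yes, by McDuff \cite{M3} and Li--Liu \cite{LL}, who correct the cohomology class by inflating along pseudoholomorphic curves. A generic four-torus has no such curves, and in dimension six the answer is no in general \cite{M1}. The positive results on $T^4$ that we know of require additional structure: a circle symmetry \cite{HW}, a tamed complex structure (see \cite{LN}), or an extension to a hypersymplectic triple \cite{OA}. Our main result settles the second half up to finite covers, in all dimensions and with no additional structure. We call a form on $T^{2n}=\R^{2n}/\Z^{2n}$ \emph{linear} if it is translation invariant, and write $[N]$ for the covering $x\mapsto Nx$.

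\begin{theorem}\label{T:main}
Suppose that a symplectic form $\omega$ on $T^{2n}$ is joined to a K\"ahler form by a path of symplectic forms. For every integer $m\geq2$ there is a power $N$ of $m$ such that $[N]^*\omega$ is diffeomorphic to a linear form, and hence K\"ahler. If the path starts at a linear form, then $[N]^*\omega$ is isotopic to a linear form.
\end{theorem}

This is a special case of a statement about arbitrary closed manifolds. Fix smooth maps $f_1,\dots,f_r\colon M\to\R/\Z$. Let $M_N\to M$ be the associated $(\Z/N)^r$-cover, and put
\[
V=\sum_{i=1}^r\,[df_i]\cup H^1(M;\R)\subset H^2(M;\R).
\]

\begin{theorem}\label{T:general}
Let $\omega_t$ and $\sigma_t$, $0\le t\le1$, be smooth paths of symplectic forms on a closed manifold $M$ such that
\[
\omega_0=\sigma_0,\qquad[\omega_t]=[\sigma_t],\qquad[\omega_t]-[\omega_0]\in V\quad\text{for all }t.
\]
For every integer $m\geq2$ there is a power $N$ of $m$ such that the pull-backs of $\omega_1$ and $\sigma_1$ to $M_N$ are isotopic.
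\end{theorem}

The proof uses no pseudoholomorphic curves. On a long cyclic cover we let the deformation parameter vary slowly in space, so that two symplectic forms coexist, separated by two walls. The walls change the cohomology class by an amount that tends to zero with the length of the cover, so the change can be cancelled. We then create a pair of walls, carry them around the cover and let them annihilate. Cutting off on a large cover goes back to Kirby's torus trick \cite{Ki}. The closest earlier argument is the cylinder lemma of Lou and Zhang \cite{LZ}, who cut off isotopies on cyclic covers and move the cut-off region. They work in a fixed cohomology class, whereas our purpose is to undo a change of class.

In dimension four, Theorem~\ref{T:main} makes precise the link between holomorphic pencils and K\"ahler forms suggested in \cite{HH}. The next result applies to every symplectic form on $T^4$, since such a form has $c_1=0$ by Taubes \cite{Ta}.

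\begin{theorem}\label{T:four}
Let $(X,\omega)$ be a closed symplectic four-manifold with $c_1=0$ which is homotopy equivalent to $T^4$. The following conditions are equivalent.
\begin{enumerate}
\item Some finite cover of $(X,\omega)$ is symplectomorphic to a linear torus.
\item On some finite cover, $\omega$ can be deformed to a K\"ahler form.
\item Some finite cover has a holomorphic Lefschetz pencil adapted to $\omega$.
\item Some finite cover is a bundle over $T^2$ with connected symplectic fibers.
\item Some finite cover contains a closed, connected, non-separating hypersurface $Y$ with a closed $1$-form $\beta$ such that $\beta\wedge\omega|_Y$ vanishes nowhere.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:general} also has consequences in which no cover appears. Lou and Zhang \cite{LZ} recently disproved the conjecture \cite[Conjecture 4.2]{Sa} that the symplectic forms on $T^4$ \emph{in a fixed class} form a connected space. They use the diffeomorphisms of $S^1\times D^3$ found by Budney--Gabai \cite{BG} and Watanabe \cite{Wa}. We show that their forms cannot be connected even when the class is allowed to move.

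\begin{theorem}\label{T:components}
Every class $a\in H^2(T^4;\R)$ with $a^2>0$ contains infinitely many symplectic forms no two of which are joined by a path of symplectic forms. In particular, the space of all symplectic forms inducing a given orientation on $T^4$ has infinitely many components.
\end{theorem}

We do not decide whether $T^4$ has a non-K\"ahler symplectic form. Two questions remain.

\begin{problem}
Can the cover in Theorem~\ref{T:main} be omitted? Does every symplectic form on $T^4$ satisfy the conditions of Theorem~\ref{T:four}?
\end{problem}

Section~\ref{S:prelim} collects definitions and quoted results. In Section~\ref{S:covers} we prove Theorems~\ref{T:general} and~\ref{T:main}. Section~\ref{S:four} contains the proof of Theorem~\ref{T:four}, and Section~\ref{S:components} that of Theorem~\ref{T:components}.

\section{Preliminaries}\label{S:prelim}

\subsection{Deformations, isotopies and linear forms}

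A \emph{deformation} is a smooth path of symplectic forms. It is an \emph{isotopy} if its cohomology class is constant. By Moser's theorem, isotopic forms on a closed manifold differ by a diffeomorphism isotopic to the identity. We concatenate paths after reparametrizing them to be stationary near their ends.

Averaging a closed form on $T^{2n}$ over all translations gives the unique linear form in its class. The average $\sigma$ of a symplectic form $\omega$ is symplectic, because $\sigma^n$ is constant and $\int\sigma^n=\int\omega^n\neq0$. Every linear symplectic form is compatible with a linear complex structure, so it is K\"ahler. There is a converse.

\begin{lemma}\label{L:kahler}
Let $\omega$ be a K\"ahler form on a closed manifold $M$ homotopy equivalent to $T^{2n}$. There is a diffeomorphism $\psi\colon T^{2n}\to M$ such that $\psi^*\omega$ is linear.
\end{lemma}

\begin{proof}
A compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus \cite{Ca}. On a complex torus, the segment from a K\"ahler form to its average consists of cohomologous K\"ahler forms. Apply Moser's theorem.
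\end{proof}

\subsection{Abelian covers}

Let $M$ be a closed manifold, not necessarily connected. For a smooth map $f=(f_1,\dots,f_r)\colon M\to(\R/\Z)^r$ we define
\[
M_N=\{(x,s)\in M\times(\R/N\Z)^r\mid f(x)=s\bmod\Z^r\}.
\]
We denote a form on $M$ and its pull-back to $M_N$ by the same symbol, so that $ds_i=df_i$. The function $s_i/N$ is a map $M_N\to\R/\Z$. The cyclic cover of $M_N$ of degree $N'$ defined by this map is covered by $M_{NN'}$.

\subsection{Lefschetz pencils and ruled surfaces}

A Lefschetz pencil $p$ on a closed four-manifold is \emph{holomorphic} if it is a holomorphic Lefschetz pencil for some complex structure. We use Gompf's notion \cite{Go} of an almost complex structure \emph{compatible} with $p$. It includes every complex structure for which $p$ is a holomorphic Lefschetz pencil. We say that $p$ is \emph{adapted} to $\omega$ if $\omega$ tames an almost complex structure compatible with $p$.

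\begin{theorem}[Gompf {\cite[Theorem 2.11]{Go}}]\label{T:gompf}
Every almost complex structure compatible with $p$ is tamed by a symplectic form Poincar\'e dual to the fiber. The isotopy class of such a form depends only on $p$.
\end{theorem}

We also need the following facts about ruled surfaces.

\begin{theorem}[Liu \cite{Liu}, Ohta--Ono \cite{OO}, McDuff \cite{M2}]\label{T:ruled}
A closed connected symplectic four-manifold $(Z,\omega)$ with $c_1\cdot[\omega]>0$ is obtained from $\C P^2$ or from an $S^2$-bundle over a surface by zero or more blow-ups. If $Z$ is an $S^2$-bundle over a surface of positive genus, then for every $\omega$-tame $J$ it is smoothly fibered by $J$-holomorphic spheres.
\end{theorem}

\section{Uniqueness of deformations on finite covers}\label{S:covers}

\subsection{Moving a wall around a cyclic cover}

We begin with a single map to the circle and a deformation whose cohomology class returns to its initial value.

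\begin{proposition}\label{P:wall}
Let $M$ be closed and let $f\colon M\to\R/\Z$ be smooth. Let $\omega_t$ be a deformation such that $[\omega_1]=[\omega_0]$ and
\[
[\omega_t]-[\omega_0]\in[df]\cup H^1(M;\R)\quad\text{for all }t.
\]
Then $\omega_0$ and $\omega_1$ are isotopic on the cyclic cover $M_N$ for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Choose closed $1$-forms $\beta_1,\dots,\beta_k$ such that the classes of $\eta_j=df\wedge\beta_j$ form a basis of $[df]\cup H^1(M;\R)$. By Hodge theory we can write
\begin{equation}\label{E:path}
\omega_t=\omega_0+\sum_jc_j(t)\eta_j+d\lambda_t,
\end{equation}
where the functions $c_j$ and the $1$-forms $\lambda_t$ depend smoothly on $t$, and
\[
c_j(0)=c_j(1)=0,\qquad\lambda_0=0.
\]
By compactness of $M\times[0,1]$ there is $\varepsilon>0$ such that
\begin{equation}\label{E:small}
\omega_t-\sum_j\mu_j\eta_j+v\,df\wedge\dot\lambda_t
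\end{equation}
is nondegenerate whenever $t\in[0,1]$, $|v|\le\varepsilon$ and all $|\mu_j|\le\varepsilon$. The constant $\varepsilon$ is chosen on $M$, so it does not depend on $N$.

We now attach a $2$-form on $M_N$ to each smooth function $\tau\colon\R/N\Z\to[0,1]$. Put
\[
\mu_j(\tau)=\frac1N\int_0^Nc_j(\tau(s))\,ds .
\]
Let $\Lambda_\tau$ be the $1$-form on $M_N$ whose value at $(x,s)$ is that of $\lambda_{\tau(s)}$ at $x$. Define
\[
\Omega_\tau=\omega_0+\sum_j\bigl(c_j(\tau(s))-\mu_j(\tau)\bigr)\eta_j+d\Lambda_\tau .
\]
The function $c_j\circ\tau-\mu_j(\tau)$ has mean zero, so it is the derivative of a function $G_j$ on $\R/N\Z$. Since $ds=df$ and $\beta_j$ is closed, the $j$-th summand equals $d(G_j(s)\beta_j)$. Thus $\Omega_\tau$ is closed and cohomologous to $\omega_0$ on $M_N$.

By \eqref{E:path}, the value of $\Omega_\tau$ at $(x,s)$ is
\[
\omega_{\tau(s)}-\sum_j\mu_j(\tau)\eta_j+\tau'(s)\,df\wedge\dot\lambda_{\tau(s)} .
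\]
This is an expression of the form \eqref{E:small}. Hence $\Omega_\tau$ is symplectic as soon as
\begin{equation}\label{E:admissible}
|\tau'|\le\varepsilon\qquad\text{and}\qquad|\mu_j(\tau)|\le\varepsilon\ \text{ for all }j.
\end{equation}
For the constant functions $0$ and $1$ we obtain $\omega_0$ and $\omega_0+d\lambda_1=\omega_1$. It remains to connect these two constants through functions satisfying \eqref{E:admissible}.

Take a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $L=\max|\chi'|/\varepsilon$ and
\[
D(s)=\frac N{2\pi}\Bigl(1-\cos\frac{2\pi s}N\Bigr),\qquad
\tau_u(s)=\chi\Bigl(\frac{u-D(s)}L\Bigr),\qquad 0\le u\le\frac N\pi+L .
\]
Since $0\le D\le N/\pi$, this family runs from the constant $0$ to the constant $1$. Since $|D'|\le1$, we have $|\tau_u'|\le\varepsilon$.

The function $c_j\circ\tau_u$ vanishes unless $u-L<D(s)<u$. This condition confines $\cos(2\pi s/N)$ to an interval of length $2\pi L/N$. The proportion of angles whose cosine lies in an interval of length $\delta$ tends to zero with $\delta$, uniformly in the interval. As $c_j$ is bounded and $L$ is independent of $N$, we conclude that $\mu_j(\tau_u)\to0$ as $N\to\infty$, uniformly in $u$. For large $N$, the path $u\mapsto\Omega_{\tau_u}$ is therefore the required isotopy.
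\end{proof}

\subsection{Deformations in several directions}

A wall transverse to $df$ can only absorb classes divisible by $[df]$. We treat the general case by changing one direction at a time. The second path $\sigma_t$ is used to close up each step into a loop of classes.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Call two forms on $M$ \emph{equivalent} if they are isotopic on $M_N$ for some power $N$ of $m$. This is an equivalence relation, because isotopies lift to further covers. Let $I$ be the set of $t\in[0,1]$ for which $\omega_t$ and $\sigma_t$ are equivalent. We have $0\in I$. It suffices to show that every $t_0$ has a neighborhood which is either contained in $I$ or disjoint from $I$.

Let $H$ be a finite-dimensional space of closed $1$-forms which maps isomorphically onto $H^1(M;\R)$. For $b=(b_1,\dots,b_r)\in H^r$ put
\[
\omega^b=\omega_{t_0}+\sum_idf_i\wedge b_i,\qquad\sigma^b=\sigma_{t_0}+\sum_idf_i\wedge b_i .
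\]
These two forms are cohomologous. Choose a ball $B\subset H$ about $0$ such that both are symplectic for all $b\in B^r$. Call $b\in B^r$ \emph{good} if $\omega^b$ and $\sigma^b$ are equivalent.

We claim that if $b$ is good and $b'\in B^r$ differs from $b$ only in the $i$-th entry, then $b'$ is good. Suppose that $\omega^b$ and $\sigma^b$ are isotopic on $M_N$. On $M_N$, concatenate the following three paths:
\begin{itemize}
\item the segment from $\omega^{b'}$ to $\omega^b$;
\item the isotopy from $\omega^b$ to $\sigma^b$;
\item the segment from $\sigma^b$ to $\sigma^{b'}$.
\end{itemize}
The result is a deformation with cohomologous endpoints. Each of its classes differs from $[\omega^{b'}]$ by a real multiple of $[df_i]\cup[b_i-b_i']$. Proposition~\ref{P:wall} applies to the closed manifold $M_N$ and the map $s_i/N$. It shows that $\omega^{b'}$ and $\sigma^{b'}$ are isotopic on a cyclic cover of $M_N$ whose degree $N'$ can be taken to be a power of $m$. They are then isotopic on $M_{NN'}$, which proves the claim.

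Any two points of $B^r$ are connected by $r$ changes of a single entry. So either all points of $B^r$ are good, or none is.

The linear map $b\mapsto[\sum_i df_i\wedge b_i]$ sends $H^r$ onto $V$. Using a linear right inverse, we choose $b(t)$ continuously so that $b(t_0)=0$ and $[\omega^{b(t)}]=[\omega_t]$. For $t$ near $t_0$ we have $b(t)\in B^r$. Moreover, $\omega_t$ and $\omega^{b(t)}$ are both close to $\omega_{t_0}$, so the segment between them is an isotopy. The same holds for $\sigma_t$ and $\sigma^{b(t)}$. Thus, for $t$ near $t_0$, we have $t\in I$ if and only if $b(t)$ is good. This condition does not depend on $t$.
\end{proof}

\begin{example}
Let $M$ be a compact K\"ahler manifold whose second real cohomology is spanned by products of classes of degree one, such as a product of curves of positive genus. Let $\omega_t$ be a deformation of a K\"ahler form such that every $[\omega_t]$ is a K\"ahler class. By convexity and a partition of unity in $t$, there is a path of K\"ahler forms $\sigma_t$ with $\sigma_0=\omega_0$ and $[\sigma_t]=[\omega_t]$. Hence $\omega_1$ is isotopic to a K\"ahler form on a finite abelian cover.
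\end{example}

\subsection{Tori}

For a torus it is enough to unwrap all coordinates but one. We will need this refinement in Section~\ref{S:components}.

\begin{proposition}\label{P:tori}
Let $\omega_t$ be a deformation of a linear form $\omega_0$ on $T^{2n}$, and put
\[
q_N(x_1,x_2,\dots,x_{2n})=(x_1,Nx_2,\dots,Nx_{2n}).
\]
For every $m\ge2$ there is a power $N$ of $m$ such that $q_N^*\omega_1$ is isotopic to the linear form in its class.
\end{proposition}

\begin{proof}
Take $f=(x_2,\dots,x_{2n})$. The cover $M_N\to T^{2n}$ is then isomorphic to $q_N$. Each $dx_i\wedge dx_j$ has a factor other than $dx_1$, so $V=H^2(T^{2n};\R)$. The averages $\sigma_t$ of $\omega_t$ form a deformation with $\sigma_0=\omega_0$ and $[\sigma_t]=[\omega_t]$. Apply Theorem~\ref{T:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The covering $[N]$ factors through $q_N$, so the last assertion follows from Proposition~\ref{P:tori}. In general, Lemma~\ref{L:kahler} gives a diffeomorphism $\psi$ such that $\psi^*\omega$ is a deformation of a linear form. Thus $[N]^*\psi^*\omega$ is isotopic to a linear form for some power $N$ of $m$. Since $\psi_*$ preserves $N\Z^{2n}$, there is a diffeomorphism $\tilde\psi$ with $[N]\circ\tilde\psi=\psi\circ[N]$. Hence $[N]^*\omega$ is diffeomorphic to a linear form.
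\end{proof}

\begin{corollary}
Let $\omega$ be a deformation of a K\"ahler form on $T^{2n}$. Then the universal cover of $(T^{2n},\omega)$ is symplectomorphic to the standard $\R^{2n}$. For every $\omega$-tame $J$ there is a non-constant $J$-holomorphic map $\C\to T^{2n}$.
\end{corollary}

\begin{proof}
Both statements can be checked on a finite cover. For a linear form the first is clear, and the second is Bangert's theorem \cite{Ba}.
\end{proof}

\begin{remark}
For $m=2$, the cover in Theorem~\ref{T:main} is a tower of double covers. So if a deformation of a K\"ahler torus is not K\"ahler, then some non-K\"ahler symplectic torus has a K\"ahler double cover. Removing the cover from the first assertion of Theorem~\ref{T:main} is thereby reduced to a question about free symplectic involutions of linear tori.
\end{remark}

\section{Pencils, fibrations and hypersurfaces in the four-torus}\label{S:four}

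Throughout this section, $(X,\omega)$ is a closed symplectic four-manifold with $c_1=0$ which is homotopy equivalent to $T^4$. These assumptions pass to connected finite covers and to deformations. By the adjunction formula, a closed connected symplectic surface in $X$ with trivial normal bundle is a torus. We show that each of the structures in (3)--(5) of Theorem~\ref{T:four} produces a deformation to a K\"ahler form.

\subsection{Pencils and torus fibrations}

\begin{lemma}\label{L:pencil}
If $X$ has a holomorphic Lefschetz pencil adapted to $\omega$, then $\omega$ can be deformed to a K\"ahler form.
\end{lemma}

\begin{proof}
Let $J$ be an $\omega$-tame structure compatible with the pencil, and let $J'$ be a complex structure making the pencil holomorphic. Theorem~\ref{T:gompf} gives isotopic forms $\omega_J$ and $\omega_{J'}$ taming $J$ and $J'$. Since $b_1(X)$ is even, $(X,J')$ has a K\"ahler form $\kappa$ \cite{Bu}. The symplectic forms taming a fixed structure form a convex set. Hence $\omega$ is joined to $\omega_J$, and $\omega_{J'}$ is joined to $\kappa$.
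\end{proof}

The next lemma is Thurston's argument \cite{Th}.

\begin{lemma}\label{L:fibration}
If $\pi\colon X\to T^2$ is a bundle with connected symplectic fibers, then $\omega$ can be deformed to a K\"ahler form.
\end{lemma}

\begin{proof}
The fibers are tori. As $\pi_1(X)$ is abelian, the monodromy and the Euler class are trivial. Since $\Diff_0(T^2)$ retracts onto the translations \cite{EE}, the bundle is a product. Let $\sigma$ be a linear area form on the base with $\omega\wedge\pi^*\sigma>0$. Let $\omega'$ be a linear product form on $X$ which induces the same orientations as $\omega$ on $X$ and on the fibers.

The forms $\omega+C\pi^*\sigma$ and $\omega'+C\pi^*\sigma$ are symplectic for all $C\ge0$. The form $\omega_u=(1-u)\omega+u\omega'$ is positive on the fibers for $u\in[0,1]$. Therefore
\[
(\omega_u+C\pi^*\sigma)^2=\omega_u^2+2C\,\omega_u\wedge\pi^*\sigma
\]
is positive for all $u$ when $C$ is large. This connects $\omega$ to $\omega'$.
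\end{proof}

\subsection{A fibration from one hypersurface}

We cut $X$ along the hypersurface and recognize the result as a ruled surface. This use of Theorem~\ref{T:ruled} is in the spirit of Usher's study of symplectic sums along tori \cite{Us}.

\begin{proposition}\label{P:hypersurface}
Let $Y\subset X$ be a closed, connected, non-separating hypersurface, and let $\beta$ be a closed $1$-form on $Y$ such that $\beta\wedge\omega|_Y$ vanishes nowhere. After a deformation of $\omega$, the manifold $X$ is a bundle over $T^2$ with connected symplectic fibers.
\end{proposition}

\begin{proof}
\emph{Step 1: the topology of $Y$.}
The hypothesis is open in $\omega$ and $\beta$, so we may assume that both have rational classes. After rescaling $\beta$, we have $\beta=dp$ for a fibration $p\colon Y\to\R/\Z$ with connected fibers. These fibers are symplectic and have trivial normal bundle, so they are tori.

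Since $Y$ is non-separating, $[Y]\ne0$ in $H_3(X;\R)$. The group $H^3(X;\R)$ is spanned by triple products. Hence three classes in $H^1(X;\Z)$ restrict to independent classes on $Y$. A torus bundle over the circle with $b_1\ge3$ is trivial, so we may identify $Y$ with $T^3$ in such a way that $p$ is linear. It also follows that $H_1(Y;\Z)\to H_1(X;\Z)$ is injective, and that $H^1(X;\Z)\to H^1(Y;\Z)$ has finite cokernel.

\emph{Step 2: making $\omega$ linear near $Y$.}
Put $\omega_Y=\omega|_Y$ and orient $Y$ by $dp\wedge\omega_Y$. Let $\Omega$ be the linear form in the class of $\omega_Y$, and write $\omega_Y-\Omega=d\lambda$. Then $dp\wedge\Omega>0$, since this form is constant and has positive integral. By the coisotropic neighborhood theorem \cite{Got}, $Y$ has a collar with coordinate $t$ on which $\omega=\omega_Y+dt\wedge dp$.

Choose functions $\chi(t),\rho(t)\in[0,1]$ supported in the collar, with $\chi=1$ near $0$ and $\rho=1$ on the support of $\chi$. Consider the closed forms
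\[
\omega+C\rho\,dt\wedge dp-u\,d(\chi\lambda),\qquad C\ge0,\quad u\in[0,1].
\]
On the collar, the square of such a form is
\[
2\,dt\wedge\bigl((1+C\rho)\,dp-u\chi'\lambda\bigr)\wedge\bigl((1-u\chi)\,\omega_Y+u\chi\,\Omega\bigr).
\]
This is positive for $u=0$ and every $C$, and it is positive for every $u$ when $C$ is large. Increasing first $C$ and then $u$, we deform $\omega$ until $\omega|_Y=\Omega$.

The class of $\Omega$ is rational. So there are linear coordinates $(z,\theta)\in T^2\times S^1$ on $Y$ in which $\Omega$ is an area form on the first factor. By \cite{Got} again, we may assume that $\omega=\Omega+dt\wedge d\theta$ on a collar.

\emph{Step 3: capping off.}
Cut $X$ along $Y$ and collapse the $\theta$-circles in both boundary components. This symplectic cut \cite{Le} is a closed connected symplectic manifold $Z$. It contains disjoint symplectic tori $T_+$ and $T_-$ whose complement is $X\setminus Y$. Each has a neighborhood $T^2\times D^2$, with coordinates $(z,w)$ and the product symplectic form.

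The canonical bundle $K_X$ is trivial. On the collar, a trivialization differs from $dz\wedge(dt+i\,d\theta)$ by a class in $H^1(Y;\Z)$. By Step 1, a positive multiple $k$ of this class extends over $X$. So $K_X^{\otimes k}$ has a nowhere vanishing section which equals $(dz\wedge(dt+i\,d\theta))^{\otimes k}$ near $Y$. Near $T_\pm$ this section is homotopic to $(dz\wedge dw/w)^{\otimes k}$. Therefore, over $\R$,
\begin{equation}\label{E:c1}
c_1(Z)=\operatorname{PD}[T_+]+\operatorname{PD}[T_-].
\end{equation}
In particular $c_1(Z)$ pairs positively with the symplectic class. By additivity, the Euler characteristic and the signature of $Z$ equal those of $X$, so both vanish. Theorem~\ref{T:ruled} now shows that $Z$ is an $S^2$-bundle over a torus.

\emph{Step 4: the ruling.}
Choose a tame $J$ on $Z$ which is a product near $T_\pm$. Let $\pi\colon Z\to B$ be the fibration by $J$-holomorphic spheres, where $B$ is a torus. By \eqref{E:c1}, the intersection numbers of a fiber with $T_+$ and $T_-$ add up to $2$. Each is positive by positivity of intersections, so each equals $1$. Hence $\pi$ restricts to diffeomorphisms $\pi_\pm\colon T^2=T_\pm\to B$.

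For $|w|\le\delta$, with $\delta$ small, the fibers are graphs $z=g(z_0,w)$ which are holomorphic in $w$. Choose a radial map $\psi$ of the disk $|w|\le\delta$ which has non-negative Jacobian, vanishes near $0$, and is the identity near the boundary. Replace $\pi(z,w)$ by $\pi(z,\psi(w))$. This is still a submersion, and its fibers are the graphs $z=g(z_0,\psi(w))$. They are symplectic, because $\Omega$ pulls back to a non-negative form on each of them. We may thus assume that $\pi(z,w)=\pi_\pm(z)$ near $T_\pm$.

\emph{Step 5: closing up the fibers.}
The manifold obtained by cutting $X$ along $Y$ is now a bundle of symplectic annuli over $B$. Put $h=\pi_+^{-1}\circ\pi_-$. For a loop $\gamma$ in $T^2$, slide the loop $(\gamma,0)$ along the annuli from the negative side of $Y$ to the positive side. We obtain a loop in $Y$ whose projection to $T^2$ is $h\circ\gamma$. The two loops are homologous in $X$, and hence in $Y$ by Step 1. So $h$ acts trivially on $H_1(T^2;\Z)$ and is isotopic to the identity.

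Choose a smooth family of diffeomorphisms $\pi_t\colon T^2\to B$ which passes from $\pi_-$ to $\pi_+$ as $t$ crosses a small interval about $0$. On the corresponding part of the collar, redefine $\pi(z,\theta,t)=\pi_t(z)$. There each fiber is the product of the $\theta$-circle with a path $(z(t),t)$. On such a surface $\Omega$ vanishes and $dt\wedge d\theta$ is an area form. We have obtained a submersion $X\to B$ with connected symplectic fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
Assume (1). The linear form tames a linear complex structure. Taming is an open condition and abelian surfaces are dense among complex two-tori, so we may take this structure to be projective. A generic pencil in a very ample linear system gives (3). The linear form is also non-zero on some coordinate two-torus, and projection along that torus gives (4).

Condition (4) implies (5): take $Y$ to be the preimage of a coordinate circle of the base, and $\beta$ the pull-back of a length form on that circle.

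Condition (3) implies (2) by Lemma~\ref{L:pencil}. Condition (5) implies (2) by Proposition~\ref{P:hypersurface} and Lemma~\ref{L:fibration}. Finally, under (2), the cover is diffeomorphic to $T^4$ by Lemma~\ref{L:kahler}, and Theorem~\ref{T:main} gives (1).
\end{proof}

\section{Deformation classes on the four-torus}\label{S:components}

Fix an embedding $\iota\colon D^3\to(0,1)^3$ and put $e=\mathrm{id}\times\iota\colon S^1\times D^3\to T^4$. Let $\Diff_\partial(S^1\times D^3)$ be the group of diffeomorphisms equal to the identity near the boundary. For $h$ in this group, let $e_*h$ be the diffeomorphism of $T^4$ which equals $ehe^{-1}$ on the image of $e$ and the identity elsewhere. It acts trivially on cohomology, since $H_1(T^4)$ is generated by loops that avoid the image of $e$.

We use two known results. The group $\pi_0\Diff_\partial(S^1\times D^3)$ is infinite \cite{BG,Wa}, and the following holds.

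\begin{theorem}[Lou--Zhang {\cite[Theorem A]{LZ}}]\label{T:LZ}
Let $\sigma$ be a linear symplectic form on $T^4$ inducing the standard orientation. If $(e_*h)^*\sigma$ is isotopic to $\sigma$, then $h$ is trivial in $\pi_0\Diff_\partial(S^1\times D^3)$.
\end{theorem}

Theorem~\ref{T:components} follows by applying the next statement to the linear form in the class $a$.

\begin{theorem}
Let $\sigma$ be as in Theorem~\ref{T:LZ}. The map $h\mapsto(e_*h)^*\sigma$ is injective from $\pi_0\Diff_\partial(S^1\times D^3)$ to the set of path components of the space of all symplectic forms on $T^4$.
\end{theorem}

\begin{proof}
Suppose that $(e_*g)^*\sigma$ and $(e_*h)^*\sigma$ are joined by a deformation. Pulling back by $(e_*g)^{-1}$ gives a deformation from $\sigma$ to $(e_*u)^*\sigma$, where $u=hg^{-1}$. Let $m\ge2$. By Proposition~\ref{P:tori}, there is a power $N$ of $m$ such that $q_N^*(e_*u)^*\sigma$ is isotopic to the linear form $\tilde\sigma=q_N^*\sigma$.

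The covering $q_N$ does not unwrap the circle factor of $e$. So $e$ has $N^3$ disjoint lifts
\[
e_j(x,y)=\bigl(x,(\iota(y)+j)/N\bigr),\qquad j\in\{0,\dots,N-1\}^3,
\]
and $e_*u$ lifts to the product $\tilde u$ of the diffeomorphisms $(e_j)_*u$. Each $e_j$ is isotopic to $e$ as an embedding. By isotopy extension, each $(e_j)_*u$ is isotopic to $e_*u$, so $\tilde u$ is isotopic to $e_*(u^{N^3})$.

Now $q_N^*(e_*u)^*\sigma=\tilde u^*\tilde\sigma$. Hence $(e_*(u^{N^3}))^*\tilde\sigma$ is isotopic to $\tilde\sigma$, and Theorem~\ref{T:LZ} shows that $u^{N^3}$ is trivial in $\pi_0\Diff_\partial(S^1\times D^3)$. Taking $m=2$ and $m=3$, we find that the order of $[u]$ divides both a power of $2$ and a power of $3$. Thus $[u]=1$ and $[g]=[h]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bangert, \emph{Existence of a complex line in tame almost complex tori}, Duke Math. J. 94 (1998).

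\bibitem{Bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem{BG} R. Budney and D. Gabai, \emph{Knotted $3$-balls in $S^4$}, preprint (2019).

\bibitem{Ca} F. Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. 183 (2004).

\bibitem{EE} C. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem{Go} R. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004).

\bibitem{Got} M. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{HW} B. Hajduk and R. Walczak, \emph{Symplectic forms invariant under free circle actions on $4$-manifolds}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{HH} N. Hamada and K. Hayano, \emph{Topology of holomorphic Lefschetz pencils on the four-torus}, arXiv:1603.08284.

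\bibitem{Ki} R. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969).

\bibitem{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{LN} T.-J. Li and S. Ning, \emph{The spaces of K\"ahler and holomorphically tamed symplectic forms on closed $4$-manifolds}, arXiv:2607.18778.

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

\bibitem{LZ} H. Lou and S. Zhang, \emph{Infinitely many nonisotopic symplectic forms on the four-torus}, arXiv:2612.10462.

\bibitem{M1} D. McDuff, \emph{Examples of symplectic structures}, Invent. Math. 89 (1987).

\bibitem{M2} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990).

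\bibitem{M3} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic $4$-manifolds, International Press, 1998.

\bibitem{OO} H. Ohta and K. Ono, \emph{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996).

\bibitem{OA} OpenAI, \emph{Deforming hypersymplectic four-manifolds to hyperk\"ahler triples}, preprint (2026), github.com/openai/math.

\bibitem{Sa} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. 38 (2013).

\bibitem{Ta} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).

\bibitem{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976).

\bibitem{Us} M. Usher, \emph{Kodaira dimension and symplectic sums}, Comment. Math. Helv. 84 (2009).

\bibitem{Wa} T. Watanabe, \emph{Theta-graph and diffeomorphisms of some $4$-manifolds}, preprint (2020).

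\end{thebibliography}

\end{document}
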